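\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\ust}{u_s^{\mathrm{top}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Int}{int}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Null-homologous twists and the slicing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compare two ways of turning a knot into a slice knot: crossing changes, and null-homologous twists on any number of strands. Is the number of crossing changes needed to reach a topologically slice knot bounded in terms of the number of twists? We show that it is not. There are knots that become ribbon after one right-handed twist, and also after one left-handed twist, but that lie arbitrarily many crossing changes away from every topologically slice knot. These knots bound null-homologous locally flat disks in every closed simply connected smooth $4$-manifold with $b_2>0$. The obstruction comes from representations into cyclic extensions of Heisenberg groups.
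\end{abstract}
\maketitle

\section{Introduction}
One of the oldest measures of how far a knot $K$ is from being slice is its \emph{slicing number} $u_s(K)$, the least number of crossing changes that turn it into a slice knot~\cite{shibuya,livingston,owens,owens-strle}. We write $\ust(K)$ when the resulting knot need only be topologically slice. A crossing change is the simplest example of a \emph{twist}, by which we mean $\pm1$ surgery on an unknot having linking number $0$ with $K$. Twists are the natural moves from the four-dimensional point of view, because a twist gives a null-homologous concordance in a twice-punctured $\CP$ or $\CPb$; see~\cite{cochran-gompf,cochran-tweedy,kmrs}, and~\cite{dklt} for a recent application. We ask whether they are really more efficient than crossing changes.

In the smooth category they are: Ince~\cite{ince} observed that a single twist can change the $\tau$-invariant by any amount. In the topological category the evidence has pointed the other way. Ince also proved that it takes exactly as many twists as crossing changes to reach a knot of Alexander polynomial $1$, and McCoy~\cite{mccoy} proved that a twist changes the algebraic genus by at most $1$. Moreover, the lower bounds for $\ust$ that we know of come from linking forms and from classical, Casson--Gordon and von Neumann signatures~\cite{livingston,conway-nagel,cha,cha-miller-powell}. They use the crossing changes only to build a $4$-manifold with small second Betti number, and twists serve equally well for that. This leaves open whether $\ust(K)$ is bounded in terms of the number of twists needed to make $K$ slice. We show that there is no such bound.

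Our obstruction applies to a class of surfaces that includes those coming from crossing changes.
\begin{definition}\label{D:nearly}
A connected, oriented, locally flat surface $\Sigma\subset B^4$ with boundary $K$ is \emph{nearly ribbon} if it is the union of a cobordism $\Sigma_1\subset S^3\times I$ from $K$ to a knot $K'$ and a locally flat slice disk for $K'$, and the map
$$
\pi_1(S^3-K)\longrightarrow \pi_1(S^3\times I-\Sigma_1)
$$
is onto.
\end{definition}
Ribbon and homotopy-ribbon surfaces are nearly ribbon, with $K'$ the unknot. If $2g$ oriented band moves take $K$ to a topologically slice knot, then $K$ bounds a nearly ribbon surface of genus $g$, since each band adds a $2$-handle to the exterior. A crossing change can be carried out by two such moves, so $K$ bounds a nearly ribbon surface of genus $\ust(K)$.

\begin{thm}\label{T:main}
For every $r\geq 1$ there is a knot $K$ such that:
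\begin{enumerate}
\item a single right-handed twist turns $K$ into a ribbon knot;
\item a single left-handed twist turns $K$ into a ribbon knot;
\item every nearly ribbon surface for $K$ has genus at least $r$.
\end{enumerate}
In particular, $u_s(K)\geq\ust(K)\geq r$.
\end{thm}
Items (1) and (2) together force $\tau(K)=0$~\cite{oz}, and as far as we know the theorem is new in the smooth category as well. Item (3) also shows that a single twist can change the homotopy-ribbon genus by an arbitrarily large amount.

A knot is \emph{H-slice} in a closed $4$-manifold $M$ if it bounds a null-homologous disk in $M-\Int B^4$. Cha, Miller and Powell~\cite{cha-miller-powell} constructed knots of large $4$-genus that are H-slice in both positive and negative definite manifolds, but in their examples the second Betti numbers grow with the genus. Ours are H-slice in the smallest manifolds possible.
\begin{thm}\label{T:hslice}
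The knots constructed for Theorem~\ref{T:main} are smoothly H-slice in each of $\CP$, $\CPb$ and $S^2\times S^2$.
\end{thm}
With the theorems of Donaldson and Freedman, this gives
\begin{cor}\label{C:all}
There are knots with arbitrarily large topological slicing number that are topologically H-slice in every closed simply connected smooth $4$-manifold not homeomorphic to $S^4$.
\end{cor}

What separates band moves from twists is that the second homology of a surface exterior is carried by tori containing a meridian. This is familiar from the study of groups of knotted surfaces~\cite{simon,litherland:h2}. We combine it with an argument in the style of Stallings~\cite{stallings} to lift the usual metabelian representation to a Heisenberg group, in which a long product of commutators survives. A twist along a suitable curve can kill that product, but a small number of band moves cannot. To detect the difference we use the von Neumann signatures of Cochran, Orr and Teichner~\cite{cot1,cot2}, together with the Cheeger--Gromov bound as in~\cite{cochran-teichner}. Park and Powell~\cite{park-powell} have used the third homology of the metabelian group to obstruct homotopy-ribbon disks.

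We do not obtain a lower bound for the $4$-genus of our knots, or for their four-ball crossing number $c^*$. Owens and Strle~\cite{owens-strle} asked whether $u_s=c^*$ for all knots, and we leave that question open; see the end of Section~\ref{S:examples}.

\section{Preliminaries}
Surfaces are compact, connected, oriented and locally flat, and so have tubular neighborhoods~\cite{freedman-quinn}. The exterior of a knot $K$ is denoted $E(K)$, and the unknot is denoted $O$. For a compact connected manifold $X$ with $H_1(X)=\Z$, let $A(X)=H_1(X;\Q[t^{\pm1}])$ be its rational Alexander module. This is a finite-dimensional $\Q$-vector space on which $t-1$ is invertible. We abbreviate $A(E(K))$ to $A(K)$.

Let $X$ be the exterior of a genus $g$ surface $\Sigma\subset B^4$ bounded by $K$. Then $H_1(X)=\Z$ is generated by a meridian $\mu$, the Euler characteristic of $X$ is $2g$, and the intersection form of $X$ vanishes. The boundary
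$$
Y_g(K)=\partial X=E(K)\cup(\Sigma\times S^1)
$$
depends only on $K$ and $g$.

\subsection{Von Neumann signatures}
We recall what we need from~\cite[\S\S2, 5]{cot1} and~\cite{cot2}. A countable group $\Gamma$ is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. In that case $\Q\Gamma$ has a skew field of fractions $\KK$. To a closed oriented $3$-manifold $Y$ and a homomorphism $\phi\colon\pi_1Y\to\Gamma$ is associated a real number $\rho(Y,\phi)$, with the following properties.
\begin{itemize}
\item[(a)] If $\phi$ extends over a compact oriented topological $4$-manifold $W$ with boundary $Y$, then $\rho(Y,\phi)=\sigma^{(2)}_\Gamma(W)-\sigma(W)$. Here $|\sigma^{(2)}_\Gamma(W)|$ is at most the rank of the intersection form on $H_2(W;\KK)$.
\item[(b)] Let $M_J$ be $0$-surgery on a knot $J$. If $\phi$ has infinite cyclic image, then $\rho(M_J,\phi)$ is the average $\rho_0(J)$ of the Levine--Tristram signature function of $J$. If $\phi$ is trivial, then $\rho(M_J,\phi)=0$.
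\item[(c)] For each $Y$ there is a constant that bounds $|\rho(Y,\phi)|$ for all $\Gamma$ and $\phi$~\cite{cheeger-gromov}.
\end{itemize}
The next two lemmas are standard; compare~\cite{cha} and~\cite[Proposition 3.2]{cot2}.

\begin{lemma}\label{L:bound}
Let $X$ be the exterior of a genus $g$ surface bounded by $K$, and let $\phi\colon\pi_1X\to\Gamma$ be a homomorphism to a PTFA group with $\phi(\mu)\neq1$. Then $H_2(X;\KK)$ has rank $2g$, and $|\rho(Y_g(K),\phi)|\leq 2g$.
\end{lemma}
\begin{proof}
The groups $H_i(X,\mu;\Q)$ vanish for $i\leq1$, so the same holds with coefficients in $\KK$ by~\cite[Proposition 2.10]{cot1}. The circle $\mu$ is $\KK$-acyclic, and hence $H_0(X;\KK)=H_1(X;\KK)=0$. Since $H_0(\partial X;\KK)=0$, we get $H_1(X,\partial X;\KK)=0$, and by duality $H_3(X;\KK)=0$. So $H_2(X;\KK)$ has rank $\chi(X)=2g$. Now apply (a), using $\sigma(X)=0$.
\end{proof}

\begin{lemma}\label{L:infect}
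Let $Y=Y'\cup E(J)$ be a closed oriented $3$-manifold, and form $Y^0=Y'\cup E(O)$ with the same identification of meridian and longitude. Let $\phi\colon \pi_1Y\to\Gamma$ be a homomorphism to a PTFA group whose restriction to $\pi_1E(J)$ has cyclic image. Then $\phi$ induces $\phi^0\colon\pi_1Y^0\to\Gamma$, and $\rho(Y,\phi)-\rho(Y^0,\phi^0)$ equals $\pm\rho_0(J)$ if that image is nontrivial, and $0$ otherwise.
\end{lemma}
\begin{proof}
The longitude of $J$ maps to $1$, so $\phi$ induces homomorphisms on $\pi_1Y^0$ and $\pi_1M_J$. Glue $Y^0\times I$ to $M_J\times I$ by identifying $E(O)\times\{1\}$ with the surgery solid torus in $M_J\times\{1\}$. This gives a cobordism $W$ from $Y^0\sqcup M_J$ to $Y$ over which $\phi$ extends. The first homology of the solid torus injects into that of $M_J$ with rational coefficients. It also injects with coefficients in $\KK$, because either the solid torus is acyclic or $\phi$ is trivial on $\pi_1M_J$. By the Mayer--Vietoris sequence, $H_2(W)$ comes from the boundary with either choice of coefficients. Both signatures of $W$ therefore vanish, and the lemma follows from (a) and (b).
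\end{proof}

\subsection{The Alexander module of a surface}
Put $\Phi=t^2-t+1$, and let $k$ be the field $\Q[t^{\pm1}]/(\Phi)$. We will use the following form of the principle that half lives and half dies.
\begin{lemma}\label{L:survive}
Suppose that $A(K)\cong k^{2r}$. Let $X$ be the exterior of a genus $g$ surface bounded by $K$, and let $B$ be the image of $A(K)$ in $A(X)$. Then $\dim_kB\geq r-g$.
\end{lemma}
\begin{proof}
Take coefficients in the localization $\RR$ of $\Q[t^{\pm1}]$ at $(\Phi)$, which is a principal ideal domain with involution. Since $t-1$ is a unit, $\Sigma\times S^1$ and its boundary are acyclic, and so $H_1(\partial X;\RR)=A(K)$. The map $i\colon H_1(\partial X;\RR)\to H_1(X;\RR)$ has image $B$, and its kernel $N$ is the image of $H_2(X,\partial X;\RR)$.

By duality and Lemma~\ref{L:bound} with $\Gamma=\Z$, we have $H_2(X,\partial X;\RR)\cong\RR^{2g}\oplus T$, where $T$ is torsion. Duality and the universal coefficient theorem identify the boundary map on $T$ with the conjugate of $\Ext^1(i,\RR)$. On modules of finite length, the functor $\Ext^1(-,\RR)$ is exact and preserves length. Hence the image of $T$ has dimension $\dim_kB$, and $\dim_kN\leq\dim_kB+2g$. The lemma follows, because $\dim_kN+\dim_kB=2r$.
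\end{proof}

\subsection{Twisting an unknot}
We need knots with large $\rho_0$ that come from the unknot by one surgery with a fixed linking number.
\begin{lemma}\label{L:heavy}
Given $\varepsilon=\pm1$ and a constant $C$, there is a link $U\cup\gamma$ with unknotted components and linking number $2$, such that $\varepsilon$ surgery on $\gamma$ turns $U$ into a knot $J$ with $|\rho_0(J)|>C$.
\end{lemma}
\begin{proof}
Let $Q\cup\gamma$ be the Mazur link, which is the two-bridge link $7^2_1$ of~\cite{rolfsen}. Its components are unknotted, their linking number is $1$, and up to inverting a variable its Alexander polynomial is
$$
\Delta(x,y)=1-x-y+xy-x^2y-xy^2+x^2y^2 .
$$
The two surgeries $\pm1$ on $\gamma$ turn $Q$ into knots whose Alexander polynomials are, in some order, $\Delta(t,t)$ and $\Delta(t,t^{-1})=3-2t-2t^{-1}$. Reflecting the link if necessary, we may assume that $\varepsilon$ surgery gives a knot $J_1$ with the second polynomial. This has a single conjugate pair of simple roots on the unit circle. The signature function of $J_1$ is thus $0$ on one complementary arc and $\pm2$ on the other, so $\rho_0(J_1)\neq0$.

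View $Q$ as a pattern in the solid torus $T_0=E(\gamma)$. Iterate the untwisted satellite construction to get solid tori $T_0\supset T_1\supset\dots\supset T_n$, and let $U$ be the $(2,1)$ cable of the core of $T_n$. Every $T_i$ is unknotted, and so is $U$. Each $T_i$ links $\gamma$ once, so the surgery changes the framings of all of them by the same amount $-\varepsilon$. After the surgery, the core of $T_{i+1}$ is therefore a winding number $1$ satellite of the core of $T_i$, with a pattern whose knot type in $S^3$ is $J_1$. Similarly, $U$ becomes the $(2,1-2\varepsilon)$ cable of the core of $T_n$. Litherland's formula~\cite{litherland:sig} for the signatures of a satellite gives $|\rho_0(J)-n\rho_0(J_1)|\leq2$, and it suffices to take $n$ large.
\end{proof}

\section{Heisenberg representations}\label{S:heis}
Let $A$ be a finite-dimensional $\Q$-vector space with an automorphism $t$. There is a unique $t$-invariant splitting $\bigwedge^2A=Z\oplus Z'$ in which $t-1$ is nilpotent on $Z$ and invertible on $Z'$. Write $\langle a,a'\rangle$ for the projection of $a\wedge a'$ to $Z$. Define a group $\HH$, with underlying set $Z\times A$, by
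$$
(z,a)(z',a')=\bigl(z+z'+\tfrac12\langle a,a'\rangle,\;a+a'\bigr).
$$
The subgroup $Z$ is central in $\HH$, and
\begin{equation}\label{E:comm}
[(z,a),(z',a')]=(\langle a,a'\rangle,0).
\end{equation}
Since $t$ acts on $\HH$ by automorphisms, we may form $\Gamma(A)=\HH\rtimes\Z$. This is a PTFA group, and it fits into an extension
\begin{equation}\label{E:ext}
0\longrightarrow Z\longrightarrow\Gamma(A)\longrightarrow A\rtimes\Z\longrightarrow1 .
\end{equation}

If $X$ is the exterior of a surface in $B^4$, there is a homomorphism
$$
\psi\colon\pi_1X\longrightarrow A(X)\rtimes\Z,\qquad \psi(h\mu^n)=([h],n),
$$
where $h$ lies in the commutator subgroup. The following result is the only place where we use that a surface is nearly ribbon.

\begin{theorem}\label{T:lift}
Suppose that $t$ acts semisimply on $A(K)$, and let $X$ be the exterior of a nearly ribbon surface for $K$. Then $\psi$ lifts to a homomorphism $\phi\colon\pi_1X\to\Gamma(A(X))$.
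\end{theorem}
\begin{proof}
The obstruction to lifting is the class of the pull-back of \eqref{E:ext} in $H^2(\pi_1X;Z)$, where $\mu$ acts on $Z$ by $t$. This group injects into $H^2(X;Z)$, so we may regard the obstruction as a class $o\in H^2(X;Z)$.

In the notation of Definition~\ref{D:nearly}, write $X=X_1\cup_{E(K')}V$, where $X_1$ is the exterior of $\Sigma_1$ and $V$ is the exterior of the slice disk. We have $H^*(V,E(K');\Q)=0$. Because $t-1$ is nilpotent on $Z$, the local system $Z$ has a finite filtration with constant quotients, and therefore
$$
H^2(X,X_1;Z)\cong H^2(V,E(K');Z)=0 .
$$
So it is enough to show that $o$ restricts to $0$ on $X_1$, that is, to lift the restriction of $\psi$ to $\pi_1X_1$.

Let $B$ be the image of $A(K)$ in $A(X)$. Since $\pi_1E(K)\to\pi_1X_1$ is onto, $\psi$ carries $\pi_1X_1$ into $B\rtimes\Z$. Let $Z_0\subset Z$ be the span of the elements $\langle b,b'\rangle$ with $b,b'\in B$. The action of $t$ on $Z_0$ is unipotent. It is also semisimple, since $Z_0$ is a quotient of $\bigwedge^2A(K)$. Hence it is trivial, and the subgroup
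$$
\Gamma_0=(Z_0\times B)\rtimes\Z\subset\Gamma(A(X))
$$
is a \emph{central} extension of $B\rtimes\Z$. The obstruction to lifting $\pi_1X_1\to B\rtimes\Z$ to $\Gamma_0$ is then a class $o_0$ in $H^2(X_1;Z_0)=\operatorname{Hom}(H_2(X_1),Z_0)$.

The boundary map
$$
H_1(\Sigma_1)\cong H_3(S^3\times I,X_1)\longrightarrow H_2(X_1)
$$
is onto, so $H_2(X_1)$ is generated by tori $\delta\times S^1$, where $\delta$ is a curve on $\Sigma_1$ and $S^1$ is a meridian. A meridian maps to an element $(b,1)\in B\rtimes\Z$. As $t-1$ is invertible on $B$, this element is conjugate to $(0,1)$, and its centralizer is the infinite cyclic group that it generates. The fundamental group of each torus thus maps into an infinite cyclic subgroup of $B\rtimes\Z$, over which every extension splits. So $o_0$ vanishes on all of the tori, and $o_0=0$.
\end{proof}

\section{The examples}\label{S:examples}
We start with a knot that is ribbon in two ways, and then spoil each ribbon disk by one twist. Let
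$$
S=\begin{pmatrix}0&-1\\1&1\end{pmatrix},\qquad
\Theta=\begin{pmatrix}0&S\\S^T-I&0\end{pmatrix}.
$$
Take the standard genus two Seifert surface of the unknot, a disk with untwisted bands $a_1,a_2,b_1,b_2$ in which $a_i$ is dual to $b_i$. By passing $a$-bands through $b$-bands, we can change its Seifert matrix to $\Theta$. Let $F$ be the boundary connected sum of $r$ copies of the result, with the $i$th copy containing the bands $a_{2i-1},a_{2i},b_{2i-1},b_{2i}$, and let $R=\partial F$. Write $F_a$ for the union of the disk with the $a$-bands, and $F_b$ for its union with the $b$-bands. The band passes do not change the isotopy class of $F_a$ or of $F_b$, so each of these is isotopic into a plane.

Let $\alpha_j$ and $\beta_j$ be meridians of the bands $a_j$ and $b_j$, oriented to give the dual basis of $H_1(S^3-F)$. Since $S-I=S^2$, the nonzero blocks of $t\Theta-\Theta^T$ are $S(tI-S)$ and $S^T(tS^T-I)$. It follows that
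\begin{equation}\label{E:module}
A(R)\cong k^{2r},
\end{equation}
where the summands have $\Q$-bases $\{\alpha_{2i-1},\alpha_{2i}\}$ and $\{\beta_{2i-1},\beta_{2i}\}$ for $1\leq i\leq r$.

Choose disjoint balls $D_+$ and $D_-$, where $D_+$ meets $F$ in one short segment of each $a$-band, and $D_-$ meets $F$ in one short segment of each $b$-band. Let $c_\pm\subset D_\pm-F$ be simple closed curves representing the conjugacy classes of
$$
w_+=\prod_{i=1}^r[\alpha_{2i-1},\alpha_{2i}],\qquad
w_-=\prod_{i=1}^r[\beta_{2i-1},\beta_{2i}].
$$
After changing crossings of $c_\pm$ with itself, we may assume that these curves are unknotted. Let $N_\pm\subset D_\pm-F$ be tubular neighborhoods of them, with meridians $m_\pm$ and $0$-framed longitudes $\ell_\pm$.

Take links $U_\pm\cup\gamma_\pm$ from Lemma~\ref{L:heavy}, for $\varepsilon=\pm1$, with resulting knots $J_\pm$; the constants will be specified in a moment. Position the link $U_\pm\cup\gamma_\pm$ so that $E(U_\pm)=N_\pm$. Then $\gamma_\pm$ is an unknot lying in $N_\pm$. We define $K$ to be the image of $R$ under $+1$ surgery on $\gamma_+$ and $-1$ surgery on $\gamma_-$, and we continue to write $F$ for the image of the Seifert surface.

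The curves $c_\pm$, and hence $\gamma_\pm$, have linking number $0$ with every curve on $F$. So the two surgeries are twists, and they do not change the linking number of any curve with a curve on $F$. In particular $K$ has the same Seifert form as $R$, and \eqref{E:module} describes $A(K)$ as well.

The surgery on $\gamma_\pm$ replaces $N_\pm$ by $E(J_\pm)$. The meridian of $J_\pm$ is $\ell_\pm$, and its longitude is $m_\pm+4\ell_\pm$ or $m_\pm-4\ell_\pm$, where the sign depends only on the sign of the surgery. Consequently the manifold $Y_g^0$, obtained from $Y_g(K)$ by replacing both $E(J_+)$ and $E(J_-)$ with $E(O)$, does not depend on the links that we chose. By property (c) there is a constant $C$ that bounds all the $\rho$-invariants of $Y_g^0$ for $0\leq g<r$. We choose the links so that
\begin{equation}\label{E:large}
|\rho_0(J_+)|>C+2r,\qquad |\rho_0(J_-)|>|\rho_0(J_+)|+C+2r .
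\end{equation}

\begin{proposition}\label{P:values}
Let $X$ be the exterior of a genus $g$ surface bounded by $K$, with $g<r$, and let $\phi\colon\pi_1X\to\Gamma(A(X))$ be a lift of $\psi$. Then the groups $\pi_1E(J_+)$ and $\pi_1E(J_-)$ have cyclic images under $\phi$, and at least one of the images is nontrivial.
\end{proposition}
\begin{proof}
Choose the base point and all base paths in $S^3-F$. Loops in $S^3-F$ do not link $K$, so $\phi$ maps them into $\HH$.

In the fundamental group of $D_+-(F\cup\Int N_+)$, the longitude $\ell_+$ is a conjugate of $w_+$ multiplied by conjugates of $m_+^{\pm1}$. Both $\ell_+$ and $w_+$ have linking number $0$ with $c_+$, so the exponents of those conjugates add up to $0$. The curve $m_+$ links no curve on $F$, and so is null-homologous in $S^3-F$. Hence $\phi(m_+)$ lies in $Z$, which is central in $\HH$, and the conjugates of $m_+^{\pm1}$ cancel. The same applies to $\ell_-$, and \eqref{E:comm} gives
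$$
\phi(\ell_+)=\sum_{i=1}^r\langle\alpha_{2i-1},\alpha_{2i}\rangle,\qquad
\phi(\ell_-)=\sum_{i=1}^r\langle\beta_{2i-1},\beta_{2i}\rangle .
$$
These elements are central in $\HH$. The group $\pi_1E(J_\pm)$ maps into $\HH$ and is generated by conjugates of its meridian $\ell_\pm$, so its image is generated by $\phi(\ell_\pm)$.

By Lemma~\ref{L:survive}, the image $B$ of $A(K)$ in $A(X)$ is nonzero. Suppose that some $\alpha_j$ is nonzero in $B$; the argument for $\beta_j$ is the same. We claim that $\phi(\ell_+)\neq0$. Since $t$ acts on $k$ with determinant $1$, the element
$$
z=\sum_{i=1}^r\alpha_{2i-1}\wedge\alpha_{2i}\in{\textstyle\bigwedge^2}B\subset{\textstyle\bigwedge^2}A(X)
$$
is fixed by $t$. It therefore lies in $Z$, and equals $\phi(\ell_+)$.

To see that $z\neq0$, embed $k$ in $\C$ and choose a $k$-linear map $f\colon B\to k$ that is nonzero on some $\alpha_j$. The $r$ summands of $F$ are identical, so there is a single element $\xi\in k-\Q$ with $\alpha_{2i}=\xi\alpha_{2i-1}$ for all $i$. As $k$ is an imaginary quadratic field, $\xi$ is not real. The alternating form $\operatorname{Im}\bigl(\overline{f(b)}f(b')\bigr)$ on $B$ takes the value
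$$
\operatorname{Im}(\xi)\sum_{i=1}^r|f(\alpha_{2i-1})|^2\neq0
$$
on $z$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Undoing the surgery on $\gamma_+$ is a twist on $K$. The result differs from $R$ only in the ball $D_-$, which is disjoint from $F_a$. Cutting its $2r$ $b$-bands leaves $\partial F_a$, an unlink of $2r+1$ components, so this knot is ribbon. Undoing the surgery on $\gamma_-$ is a twist of the opposite handedness, and it gives a ribbon knot for the same reason. This proves (1) and (2).

For (3), suppose that $K$ bounds a nearly ribbon surface of genus $g<r$, with exterior $X$. By \eqref{E:module}, $t$ acts semisimply on $A(K)$, so Theorem~\ref{T:lift} provides a lift $\phi$ of $\psi$. Proposition~\ref{P:values} allows us to apply Lemma~\ref{L:infect} to $E(J_+)$ and then to $E(J_-)$. We obtain
$$
\rho(Y_g(K),\phi)=\rho(Y_g^0,\phi^0)+e_+\rho_0(J_+)+e_-\rho_0(J_-),
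$$
where $e_+,e_-\in\{-1,0,1\}$ are not both $0$. By \eqref{E:large}, the right-hand side has absolute value greater than $2r$. This contradicts Lemma~\ref{L:bound}.
\end{proof}

For a surface that is not nearly ribbon, only Theorem~\ref{T:lift} is missing from this argument. The lift still exists if $t$ acts semisimply on $A(X)$, because then \eqref{E:ext} is central and the last paragraph of the proof of Theorem~\ref{T:lift} applies to $X$ itself. Thus any surface of genus less than $r$ bounded by $K$ has an Alexander module that is not semisimple. We do not know whether such surfaces exist. A smooth immersed disk for $K$ with fewer than $r$ double points would answer the question of Owens and Strle in the negative.

\section{Other four-manifolds}
\begin{proof}[Proof of Theorem~\ref{T:hslice}]
The trace of a twist contains a null-homologous annulus, and is a twice-punctured $\CP$ or $\CPb$ according to the handedness of the twist. Parts (1) and (2) of Theorem~\ref{T:main} therefore show that $K$ is smoothly H-slice in both.

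For $S^2\times S^2$, recall Norman's construction~\cite{norman}. Given any knot, take an immersed disk for it in a collar of the boundary of $M=S^2\times S^2-\Int B^4$, and form its connected sum with $S^2\times\{\mathrm{pt}\}$. Then remove each double point by tubing into a parallel copy of $\{\mathrm{pt}\}\times S^2$. The embedded disk induces an even framing on the knot. Adding a local kink before tubing changes this framing by $\pm2$, so every even framing occurs.

Let $L$ be the link formed by the cores of the $a$-bands, framed by $F$. The surgery on $\gamma_-$ does not affect $L$, so we may ignore it. Before the surgery on $\gamma_+$, the link $L$ is a $0$-framed unlink lying in the unknotted solid torus $T=S^3-\Int N_+$. After the surgery, $T$ is a tubular neighborhood of $J_+$, and its former longitude gives the framing $-4$. Choose a disk in $M$ bounded by $J_+$ that induces this framing. A tubular neighborhood of the disk is a $4$-ball, and $T$ lies in its boundary just as it lay in $S^3$ before the surgery. Hence $L$ bounds disjoint disks in that ball, and they induce the framing given by $F$. Ambient surgery on $F$ along these $2r$ disks yields a disk bounded by $K$. It is null-homologous, because it uses two oppositely oriented copies of each of them.
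\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:all}]
Let $M$ be a closed simply connected smooth $4$-manifold that is not homeomorphic to $S^4$. By Freedman's classification~\cite{freedman}, $b_2(M)>0$. By Donaldson's theorem~\cite{donaldson} and the classification of indefinite forms, the intersection form of $M$ is either diagonal, or even with a hyperbolic summand. A second application of~\cite{freedman} shows that $M$ has $\CP$, $\CPb$ or $S^2\times S^2$ as a topological connected summand. The corollary now follows from Theorems~\ref{T:main} and~\ref{T:hslice}.
\end{proof}

\end{document}
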